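\documentclass[11pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{mainThm}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\af}{\mathbb{A}_f}
\newcommand{\g}{\mathsf{G}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\f}{\mathsf{F}}
\newcommand{\gx}{(\mathsf{G},\mathsf{X})}
\newcommand{\hyo}{(\mathsf{H}_1,\mathsf{Y}_1)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\M}{\widehat{\mathcal{M}}}
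\newcommand{\Sh}{\mathbf{Sh}}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}

\title[The Piatetski-Shapiro construction without Igusa stacks]{Fixed points for the Piatetski-Shapiro construction without Igusa stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Hoften and Sempliner recover the integral model of a Shimura variety of Hodge type with parahoric level from the Galois fixed points of its Piatetski-Shapiro construction. Their proof passes through Igusa stacks. We deduce their theorem directly from the Pappas--Rapoport axioms, by lifting fixed points to characteristic zero. The same argument gives their universal homeomorphism at finite level, now also for $p=2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
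Fix a Shimura datum $\gx$ of Hodge type and a totally real Galois number field $\f$, and put $\Gamma=\operatorname{Gal}(\f/\Q)$. The \emph{Piatetski-Shapiro construction} is the Shimura datum $(\h,\mathsf{Y})$ with $\h=\Res_{\f/\Q}\g_{\f}$ and $\mathsf{Y}=\prod_{\f\to\mathbb{R}}\mathsf{X}$. The similitude character of $\g$ induces $\h\to\Res_{\f/\Q}\mathbb{G}_m$, and we let $\h_1$ be the identity component of the preimage of $\mathbb{G}_m$. This gives $\Gamma$-stable Shimura data
\[
\gx\subset\hyo\subset(\h,\mathsf{Y})
\]
with a common reflex field $\mathsf{E}$, of which the first two are of Hodge type. Van Hoften and Sempliner \cite{vHS} showed that the equality $\g=\h_1^\Gamma$ has a counterpart for integral models of Shimura varieties. The aim of this note is to give a simpler proof of their result.

\subsection{Main results}
Let $E$ be the completion of $\mathsf{E}$ at a place above a prime $p$, and let $\mu$ be the resulting class of Hodge cocharacters. We write $G,H_1,H$ for the base changes of our groups to $\qp$, and put $\cO_F=\cO_{\f}\otimes\zp$ and $F=\cO_F[1/p]$. Given a parahoric model $\cG$ of $G$, set $\cH=\Res_{\cO_F/\zp}\cG_{\cO_F}$ and let $\cH_1$ be the group smoothening of the closure of $H_1$ in $\cH$. As in \cite[\S6.3]{vHS}, the group $\cH_1$ is understood to be quasi-parahoric, so that the objects below are defined.\footnote{This is asserted in general in loc.\ cit. It holds if $p$ is unramified in $\f$, and for every $\f$ if $\cG$ is reductive. It fails for an Iwahori model of $\mathrm{GL}_2$ when $p$ ramifies, and then the right column of the square in Theorem \ref{ThmA} is not defined. We treat every case in which the square is defined.}

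Let $\sS$ and $\sT$ be the canonical integral models over $\cO_E$ for $(\g,\mathsf{X},\cG)$ and $(\h_1,\mathsf{Y}_1,\cH_1)$, with infinite level away from $p$. Their v-sheaves map to stacks of shtukas, and there is a morphism $f:\sS\to\sT$ with image in $\sT^\Gamma$, see Section \ref{Sec:Axioms}. The main theorem of \cite{vHS} reads as follows, with $h\Gamma$ denoting homotopy fixed points.

\begin{mainThm}[{\cite[Theorem 1]{vHS}}]\label{ThmA}
Suppose that $\Sha^1(\Q,\g)\to\Sha^1(\f,\g)$ is injective. Then the square of v-stacks
\[
\begin{tikzcd}
\sS^{\lozenge/}\arrow{r}\arrow{d}&\sT^{\Gamma,\lozenge/}\arrow{d}\\
\Sht_{\cG,\mu}\arrow{r}&\Sht_{\cH_1,\mu}^{h\Gamma}
\end{tikzcd}
\]
is $2$-Cartesian.
\end{mainThm}

Here $p$ may equal $2$, and it may be wildly ramified in $\f$.

\subsubsection{}
Our method also applies at finite level. For a compact open subgroup $K^p\subset\h(\af^p)$, put $K=K^p\cH(\zp)$ and $K_1=K\cap\h_1(\af)$.

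\begin{mainThm}\label{ThmB}
Suppose in addition that $\f/\Q$ is tamely ramified, and unramified at $p$. For a cofinal family of $\Gamma$-stable $K^p$, the morphism of canonical integral models
\[
f_K:\sS_{K^\Gamma}\gx\to\sS_{K_1}\hyo^\Gamma
\]
is a universal homeomorphism.
\end{mainThm}

For $p>2$ this is \cite[Theorem 2(1)]{vHS}. We do not revisit parts (2) and (3) of that theorem, which give further conditions under which $f_K$ is an isomorphism.

\subsection{Earlier work}
In \cite{vHS}, Theorem \ref{ThmA} is deduced from a fixed point theorem for the Igusa stacks of \cite{Zhang,DvHKZIgusa}. That route needs the existence and functoriality of these stacks and their fiber product formula for integral models, all of which are built on top of the theory of Pappas--Rapoport \cite{PR}. It also uses potentially crystalline loci, descent along the Beauville--Laszlo map, and a calculus of homotopy fixed points of fiber products and quotient stacks. The same methods are applied to data of abelian type in \cite{vHSII}. Kim \cite{Kim} has another construction of Igusa stacks, but it does not directly give the formula for integral models.

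We use none of these tools. Apart from the axioms and functoriality of canonical models, we need three local facts about shtukas, listed in Section \ref{Sec:Shtukas}, and Scholze's pointwise criterion for isomorphisms of v-sheaves.

\subsection{Proofs of the main theorems}
The fiber product in Theorem \ref{ThmA} is a subsheaf $Z\subset\sT^{\lozenge/}$, and $f$ is proper at each finite level. So the theorem is a statement about geometric points, which we check in three steps.
\begin{enumerate}
\item In characteristic zero, it comes down to one application of the hypothesis on $\Sha^1$.
\item At an $\overline{\mathbb{F}}_p$-point $y$ of $Z$ we have a $\cG$-shtuka. One deformation of this shtuka to characteristic zero simultaneously lifts $y$ to a point of $Z$ and lifts every preimage of $y$ in $\sS$. By (1), there is exactly one preimage.
\item Points of $Z$ in characteristic $p$ remain in $Z$ under specialization, because $\cH_1/\cG$ is affine. This reduces the remaining points to (2).
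\end{enumerate}

\subsubsection{}
Several ingredients are borrowed. The cocycle computation in (1) condenses \cite[\S3.3, \S3.6]{vHS}, and our choice of levels for Theorem \ref{ThmB} is a variant of \cite[\S3.4]{vHS}. The naturality of formal neighborhoods used in (2) is the argument behind the uniqueness and functoriality of canonical models in \cite{PR,DvHKZ}. It is applied to fixed points in \cite[\S5]{vHS}, for odd $p$ unramified in $\f$, in combination with representability theorems and absolute weak normalization. Identifying two points modulo $p$ by means of a common lift is an idea found in Kisin's work \cite[\S1.3]{Kisin}. What we add is step (3), and the observation that these pointwise arguments suffice for Theorem \ref{ThmA}.

\subsection{Outline of the paper}
Section \ref{Sec:Prelim} contains elementary lemmas and the facts about shtukas that we quote. Section \ref{Sec:Complex} treats complex points, and Section \ref{Sec:Models} concerns the Pappas--Rapoport axioms. Both theorems are proved in Section \ref{Sec:Proof}.

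\section{Preliminaries}\label{Sec:Prelim}
Throughout, $k$ is an algebraic closure of the residue field of $E$, and $\breve E$ is the corresponding completed unramified extension of $E$. A \emph{geometric point} is a pair $(C,C^+)$ over $\cO_E$, with $C$ an algebraically closed nonarchimedean field and $C^+$ an open bounded valuation subring. We regard it as an untilt of $(C^\flat,C^{\flat+})$.

\subsection{Schemes of infinite level}
The following lemma applies to the geometric fibers of our towers.

\begin{Lem}\label{Lem:Jacobson}
Let $\kappa$ be an algebraically closed field, and let $A$ and $B$ be schemes admitting integral morphisms to separated $\kappa$-schemes of finite type. Then the $\kappa$-points are dense in every closed subset of $A$. A $\kappa$-morphism $A\to B$ that is injective on $\kappa$-points is radicial.
\end{Lem}
\begin{proof}
A ring that is integral over a finitely generated $\kappa$-algebra is Jacobson, and its maximal ideals have residue field $\kappa$. This gives the first claim. Applying it to $A\times_BA\subset A\times_\kappa A$ shows that the closed immersion $A\to A\times_BA$ is surjective.
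\end{proof}

Recall that if $A\to B$ is radicial and $C$ is an algebraically closed field, then every $C$-point of $B$ supported in the image lifts uniquely to $A(C)$.

\subsection{Equivariant torsors}
The universal property of the smoothening gives $\Gamma$-equivariant maps $\cG\to\cH_1\to\cH$. For a $p$-torsion free $\zp$-algebra $B$ we have $\cG(B)\subset\cH_1(B)\subset\cG(\cO_F\otimes B)$ and $(\cO_F\otimes B)^\Gamma=B$. Hence
\begin{equation}\label{Eq:Invariants}
\cH_1(B)^\Gamma=\cG(B).
\end{equation}
An \emph{equivariant} $\cH_1$-torsor is a right torsor $Q$ with an action of $\Gamma$ over the base such that $\gamma(eh)=\gamma(e)\gamma(h)$. The pushout of a $\cG$-torsor is an example.

\begin{Lem}\label{Lem:Valuation}
Let $V$ be a valuation ring with algebraically closed fraction field $C$ of characteristic $p$, and let $Q$ be an equivariant $\cH_1$-torsor over $W(V)$. If $Q$ has a $\Gamma$-fixed section over $W(C)$, then it has one over $W(V)$.
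\end{Lem}
\begin{proof}
Consider the fppf quotient $N=\cH_1/\cG$ and the map
\[
\delta:N\to\prod_{\gamma\in\Gamma}\cH_1,\qquad h\mapsto(\gamma(h)h^{-1})_\gamma.
\]
We claim that $N$ is an affine scheme and that $\delta_{\qp}$ is a closed immersion. Both claims may be checked after the faithfully flat base change to $\cO_F$. There, the multiplication $\cO_F\otimes\cO_F\to\cO_F$ defines a homomorphism $r:\cH_1\to\cH\to\cG$ which is the identity on $\cG$. So $N_{\cO_F}\simeq\ker r$ is affine. For $h\in\ker r$ we have $r(\gamma(h)h^{-1})=r(\gamma(h))$. Since $(r\circ\gamma)_\gamma:H_F\to\prod_\Gamma G_F$ is an isomorphism, $r\circ\delta_F$ is a closed immersion, and hence so is $\delta_F$.

As $V$ is strictly henselian, torsors over $W(V)$ under smooth affine groups are trivial. Choose $e\in Q(W(V))$ and write the given fixed section as $eh$ with $h\in\cH_1(W(C))$. Then $e=\gamma(e)\cdot\gamma(h)h^{-1}$, so $\delta(h)$ is defined over $W(V)$. By the claim, the image of $h$ in $N$ has coordinates in $W(C)\cap W(V)[1/p]=W(V)$. It therefore lifts along the $\cG$-torsor $\cH_1\to N$ to some $h_0\in\cH_1(W(V))$. The section $eh_0$ lies in $eh\cdot\cG(W(C))$, so it is fixed.
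\end{proof}

\subsection{Shtukas}\label{Sec:Shtukas}
In this subsection $\cG$ may be any quasi-parahoric group scheme. We write $\Sht_{\cG,\mu}$ for the stack of $\cG$-shtukas bounded by $\mu$, see \cite[\S2.4]{PR}. A shtuka over a perfectoid space $S$ is a $\cG$-torsor on $S\mathbin{\dot\times}\zp$ with a Frobenius structure away from its leg. Over a geometric point, completion along $p=0$ turns it into a torsor over $W(C^\flat)$.

For $b\in G(W(k)[1/p])$, a \emph{$b$-framing} of a shtuka is an isomorphism between its $G$-bundle on the Fargues--Fontaine curve and the bundle $\mathcal{E}_b$. Framed shtukas have no nontrivial automorphisms, and those bounded by $\mu$ form the integral local Shimura variety $\mathcal{M}^{\mathrm{int}}_{\cG,b,\mu}$, see \cite[\S3.2]{PR}. We quote three facts.

\begin{enumerate}
\item[(S1)] For a perfect $k$-algebra $R$, pullback gives an equivalence from $\cG$-torsors $P$ over $W(R)$ with an isomorphism $\sigma^*P[1/p]\simeq P[1/p]$ to $\cG$-shtukas over $\Spd(R,R)$. Boundedness by $\mu$ means that the relative position of this isomorphism lies in the admissible locus of the Witt vector affine flag variety, which is a closed condition on $\Spec R$. See \cite[\S1.3.1]{GIZ}, \cite[\S3]{DvHKZ} and \cite[Theorem 6.16]{AGLR}.
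\end{enumerate}

A section $e$ of $P$ expresses the Frobenius as $b_e\sigma$ with $b_e\in G(W(R)[1/p])$. We call $b_e$ \emph{$\cG$-admissible} if $P$ is bounded by $\mu$. For $R=k$, the section $e$ also defines a $b_e$-framing of $P$. Thus a $\cG$-admissible $b\in G(W(k)[1/p])$ gives a base point of $\mathcal{M}^{\mathrm{int}}_{\cG,b,\mu}$, and we write $\M_{\cG,b}$ for the formal neighborhood of that point.

\begin{enumerate}
\item[(S2)] Let $R$ be a normal, flat, complete Noetherian local $\cO_{\breve E}$-algebra with residue field $k$. The automorphism group of $\mathcal{E}_b$ over $\Spd R$ is the $\sigma$-centralizer $J_b(\qp)$, see \cite[Proposition 4.2.5]{PR}. In particular, a $b$-framing of a shtuka over $\Spd R$ is determined by its restriction to $\Spd k$.
\item[(S3)] If $\cG$ is parahoric and $b$ is $\cG$-admissible, then $\M_{\cG,b}$ has a geometric point $(C,\cO_C)$ of characteristic zero, see \cite[Theorems 2 and 3]{Gleason}.
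\end{enumerate}

\section{Fixed points of Shimura varieties}\label{Sec:Complex}
We assume from now on that $\Sha^1(\Q,\g)\to\Sha^1(\f,\g)$ is injective.

\subsection{Adelic quotients}
The assumption enters only through the next lemma.

\begin{Lem}\label{Lem:Hasse}
Let $w\in\mathsf{Y}\times\h(\af)$. If the orbit $\h(\Q)w$ is $\Gamma$-stable, then it meets $\mathsf{X}\times\g(\af)$.
\end{Lem}
\begin{proof}
Write $w=(y,h)$ and $\gamma(w)=q_\gamma^{-1}w$ with $q_\gamma\in\h(\Q)=\g(\f)$. Then $q_\gamma=h\gamma(h)^{-1}$. So $(q_\gamma)$ is a cocycle, and the $\g$-torsor over $\Q$ that it defines is trivial at every finite place. This torsor is also trivial over $\f$, and hence over $\mathbb{R}$. By assumption it is trivial, that is, $q_\gamma=q\gamma(q)^{-1}$ for some $q\in\h(\Q)$. Now $q^{-1}w$ lies in $(\mathsf{Y}\times\h(\af))^\Gamma=\mathsf{X}\times\g(\af)$.
\end{proof}

\subsection{Shimura varieties of infinite level}
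Let $\Sh\gx$ be the Shimura variety over $\mathsf{E}$ with infinite level at all primes. Since $\gx$ is of Hodge type, its set of complex points is $\g(\Q)\backslash\mathsf{X}\times\g(\af)$, and likewise for $\hyo$, see \cite[Theorem 5.28]{Milne}. The morphisms between the two towers are finite at finite level, by \cite[Proposition 1.15]{Deligne}.

\begin{Prop}\label{Prop:Generic}
The morphism $\Sh\gx\to\Sh\hyo^\Gamma$ is radicial and surjective, and $f_E:\sS_E\to\sT_E$ is radicial.
\end{Prop}
\begin{proof}
Both morphisms are integral and defined over $\mathsf{E}$, so by Lemma \ref{Lem:Jacobson} it suffices to consider complex points.

Suppose that $w,w'\in\mathsf{X}\times\g(\af)$ satisfy $w'=qwu$ with $q\in\h_1(\Q)$ and $u\in\cH_1(\zp)$. The components away from $p$ show that $q\in\g(\Q)$. The component at $p$ then shows that $u\in\cH_1(\zp)^\Gamma=\cG(\zp)$. So $f$ is injective on complex points, and the case $u=1$ gives the same for the first morphism.

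If $w\in\mathsf{Y}_1\times\h_1(\af)$ represents a fixed point, then Lemma \ref{Lem:Hasse} gives $q\in\h(\Q)$ with $q^{-1}w\in\mathsf{X}\times\g(\af)$. This forces $q\in\h(\Q)\cap\h_1(\af)=\h_1(\Q)$, which proves surjectivity.
\end{proof}

\section{Integral models of Shimura varieties}\label{Sec:Models}
\subsection{The Pappas--Rapoport axioms}\label{Sec:Axioms}
Every triple $(\g,\mathsf{X},\cG)$ of Hodge type, with $\cG$ quasi-parahoric, has canonical integral models, see \cite[Theorem 4.5.2]{PR} and \cite[Definition 4.1.2, Theorem 4.2.3]{DvHKZ}. These are normal, flat, separated $\cO_E$-schemes $\sS_U$ of finite type, indexed by the neat compact open subgroups $U\subset\g(\af^p)$. They and their limit $\sS=\varprojlim_U\sS_U$ have the following properties.
\begin{enumerate}
\item[(A1)] The group $\g(\af^p)$ acts on $\sS$, and $\sS\to\sS_U$ is a pro-(finite \'etale) $U$-torsor. For every discrete valuation ring $A$ of mixed characteristic over $\cO_E$, we have $\sS(A)=\sS(A[1/p])$.
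\item[(A2)] The v-sheaves $\sS_U^{\lozenge/}$ carry compatible $\cG$-shtukas $\cP$ bounded by $\mu$. On the generic fiber, $\cP$ is the shtuka attached to the $\cG(\zp)$-torsor $\Sh\gx_E\to\sS_E$. In particular, the fiber of this torsor at a geometric point $s$ is the set of Frobenius-invariant sections of $s^*\cP$ over $W(C^\flat)$, see \cite[\S2.5, \S2.6]{PR}.
\item[(A3)] Let $x\in\sS(k)$, let $R_x$ be the completed local ring of $\sS_{U,\cO_{\breve E}}$ at $x$, which is independent of $U$, and put $\widehat{\sS}_x=\Spd R_x$. Let $e$ be a section of the torsor $P_x$ over $W(k)$ given by (S1). Then $\cP|_{\widehat{\sS}_x}$ has a $b_e$-framing whose classifying map is an isomorphism $\widehat{\sS}_x\simeq\M_{\cG,b_e}$.
\end{enumerate}
Here $\sS_U^{\lozenge/}\subset\sS_U^\lozenge$ is the union of the open subsheaves given by the $p$-adic completion and by the generic fiber, and $\sS^{\lozenge/}=\varprojlim_U\sS_U^{\lozenge/}$. The set of $(C,C^+)$-points of $\sS^{\lozenge/}$ is thus $\sS(C)$ if $C$ has characteristic zero, and $\sS(C^+)$ otherwise.

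\subsubsection{}
A morphism of triples $g$ extends to the integral models by \cite[Corollary 4.1.10]{DvHKZ}. On generic fibers, the map of torsors in (A2) induces an isomorphism $g_*\cP\simeq g^*\cP'$ from the pushout of one shtuka to the pullback of the other. Restriction of shtukas from $\sS_U$ to its generic fiber is fully faithful by \cite[Corollary 2.7.10]{PR}. So these isomorphisms extend uniquely to the integral models, compatibly with composition.

Write $\cQ$ for the shtuka on $\sT$. We obtain the morphism $f$, compatible actions of $\Gamma$ on $\sT$ and $\cQ$, and an equivariant isomorphism $\cP\times^{\cG}\cH_1\simeq f^*\cQ$. These data define the square in Theorem \ref{ThmA}.

\subsection{Properness and formal neighborhoods}
We draw two consequences from the axioms.

\begin{Lem}\label{Lem:Proper}
For a neat compact open subgroup $U\subset\h_1(\af^p)$ and $U'=U\cap\g(\af^p)$, the morphism $f_U:\sS_{U'}\to\sT_U$ is proper. Consequently $f$ satisfies the valuative criterion and is universally closed, and $f^{\lozenge/}$ is quasicompact and quasiseparated.
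\end{Lem}
\begin{proof}
The generic fiber of $f_U$ is finite and $\sS_{U'}$ is flat. By \cite[Tag 0208]{Stacks}, it is enough to check the valuative criterion for discrete valuation rings $A$ of mixed characteristic, which we may take to be strictly henselian. Let $s\in\sS_{U'}(A[1/p])$ be such that $f_U(s)$ extends to $A$. Then the $U$-torsor $\sT\to\sT_U$ has trivial monodromy at $f_U(s)$. Since $U'\to U$ is injective, the $U'$-torsor $\sS\to\sS_{U'}$ has trivial monodromy at $s$. So $s$ lifts to $\sS(A[1/p])=\sS(A)$, as required.

The valuative criterion passes to the limit, and it implies that the quasicompact morphism $f$ is universally closed. It also shows that $f_U^{\lozenge/}$ is a base change of $f_U^\lozenge$. Hence the base change of $f^{\lozenge/}$ to an affinoid perfectoid space is an inverse limit of spatial diamonds, which is spatial by \cite[Lemma 11.22]{Scholze}.
\end{proof}

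\begin{Lem}\label{Lem:Natural}
In the situation of \textup{(A3)}, there is a unique $b_e$-framing of $\cP|_{\widehat{\sS}_x}$ that is given by $e$ at $x$. It defines an isomorphism
\[
\Theta_{x,e}:\M_{\cG,b_e}\xrightarrow{\sim}\widehat{\sS}_x.
\]
For a morphism of triples $g$, the isomorphism $g_*\cP\simeq g^*\cP'$ respects the framings attached to $(x,e)$ and $(g(x),g(e))$. In particular $g\circ\Theta_{x,e}=\Theta_{g(x),g(e)}\circ g_*$.
\end{Lem}
\begin{proof}
The framing in (A3) sends $x$ to the base point. So at $x$ it is given by a section $ej$ with $j\in J_{b_e}(\qp)\cap\cG(W(k))$. Such a $j$ acts on $\M_{\cG,b_e}$, and we can correct the framing by it. Uniqueness follows from (S2). So does the compatibility with $g$, since the two framings being compared agree at $x$.
\end{proof}

\section{Fixed points of integral models}\label{Sec:Proof}
\subsection{The fiber product}
An isomorphism $\gamma_*Q\simeq Q$ of $\cH_1$-torsors is the same as a $\gamma$-semilinear automorphism of $Q$. An object of $\Sht_{\cH_1,\mu}^{h\Gamma}$ is therefore a shtuka whose torsor is equivariant, with $\Gamma$ commuting with the Frobenius. So an $S$-point of
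\[
Z=\sT^{\Gamma,\lozenge/}\times_{\Sht_{\cH_1,\mu}^{h\Gamma}}\Sht_{\cG,\mu}
\]
consists of a fixed point $t\in\sT^{\lozenge/}(S)$, a $\cG$-shtuka $\cP_0$ bounded by $\mu$, and an equivariant isomorphism $\alpha:\cP_0\times^{\cG}\cH_1\simeq t^*\cQ$. By \eqref{Eq:Invariants}, the map $\alpha$ identifies $\cP_0$ with the sheaf of fixed sections of $t^*\cQ$ on the \'etale site of $S\mathbin{\dot\times}\zp$. Thus $t$ determines $(\cP_0,\alpha)$ up to unique isomorphism, and $Z$ is a subsheaf of $\sT^{\lozenge/}$.

\subsection{Geometric points}
We now carry out the three steps of the introduction.

\begin{Prop}\label{Prop:Zero}
Every geometric point of $Z$ of characteristic zero has a unique preimage in $\sS(C)$.
\end{Prop}
\begin{proof}
Let $(t,\cP_0,\alpha)$ be such a point. Since $\cG$ is smooth with connected fibers, Lang's theorem gives a Frobenius-invariant section of $\cP_0$ over $W(C^\flat)$. Its image in $t^*\cQ$ is fixed by $\Gamma$. By (A2), it is a lift of $t$ to $\Sh\hyo(C)^\Gamma$. Now apply Proposition \ref{Prop:Generic}.
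\end{proof}

\subsubsection{}
Let $R$ be a perfect $k$-algebra and let $t\in\sT(R)^\Gamma$. By (S1), the shtuka $t^*\cQ$ comes from an equivariant torsor $Q_t$ over $W(R)$. If $e$ is a fixed section of $Q_t$, then $b_e$ is fixed, so it lies in $G(W(R)[1/p])$. We say that $t$ \emph{descends} if there is a fixed section $e$ for which $b_e$ is $\cG$-admissible. By \eqref{Eq:Invariants}, any two fixed sections differ by an element of $\cG(W(R))$, so every fixed section then has this property.

For $x\in\sS(k)$, the fixed sections of $Q_{f(x)}$ are exactly the sections of $P_x$, again by \eqref{Eq:Invariants}. In particular $f(x)$ descends.

\begin{Prop}\label{Prop:Closed}
Every $y\in\sT(k)^\Gamma$ that descends has a unique preimage in $\sS(k)$. Moreover, $f_k$ is radicial.
\end{Prop}
\begin{proof}
Choose a fixed section $e$ of $Q_y$ and put $b=b_e$. By (S3) there is a point $m\in\M_{\cG,b}(C,\cO_C)$ of characteristic zero. Let $m_1\in\M_{\cH_1,b}(C,\cO_C)$ be its pushout, and consider the lift
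\[
\tilde y=\Theta_{y,e}(m_1)\in\sT(\cO_C)
\]
of $y$. Each $\gamma\in\Gamma$ fixes $y$, $e$ and $m_1$. By Lemma \ref{Lem:Natural} it fixes $\tilde y$, and its action on $\tilde y^*\cQ$ respects the framing. The action that comes from writing $\tilde y^*\cQ$ as the pushout of the $\cG$-shtuka of $m$ also respects the framing. Since framed shtukas have no nontrivial automorphisms, the two actions agree. Hence $\tilde y$ is a point of $Z$.

By Proposition \ref{Prop:Zero}, the point $\tilde y$ has a unique preimage $\tilde x\in\sS(C)$, and this extends to $\cO_C$ by Lemma \ref{Lem:Proper}. So the fiber of $f_k$ over $y$ is nonempty, and it contains a $k$-point by Lemma \ref{Lem:Jacobson}. Let $x$ be any such $k$-point. Then $e$ is a section of $P_x$, and Lemma \ref{Lem:Natural} gives
\[
f(\Theta_{x,e}(m))=\Theta_{y,e}(m_1)=\tilde y.
\]
Therefore $\Theta_{x,e}(m)=\tilde x$. Thus $x$ is the reduction of $\tilde x$, which proves uniqueness.

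Since every point of $f(\sS(k))$ descends, $f$ is injective on $k$-points. The last claim now follows from Lemma \ref{Lem:Jacobson}.
\end{proof}

\begin{Prop}\label{Prop:CharP}
Every geometric point of $Z$ of characteristic $p$ has a unique preimage in $\sS(C^+)$.
\end{Prop}
\begin{proof}
Let $(t,\cP_0,\alpha)$ be such a point, and choose an embedding $k\subset C^+$ over $\cO_E$. Let $t_C\in\sT(C)^\Gamma$ be the restriction of $t\in\sT(C^+)^\Gamma$, and let $\xi\in\sT_k$ be its image. Any section of $\cP_0$ over $W(C)$ shows that $t_C$ descends.

Let $y$ be a $k$-point in the closure of $\xi$, and let $\Spec A\subset\sT_k$ be an open neighborhood of $y$. Then $y:A\to k$ factors through the image of $t_C:A\to C$. By the extension theorem for places \cite[Theorem 5.21]{AM}, it extends from this image to a homomorphism $V\to k$ on a valuation ring $V$ of $C$. We get a point $t_V\in\sT(V)$ that restricts to $t_C$ and to $y$. It is fixed because $\sT$ is separated.

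By Lemma \ref{Lem:Valuation}, the torsor $Q_{t_V}$ has a fixed section $e$. The element $b_e$ is $\cG$-admissible at the generic point of $\Spec V$, and hence everywhere by (S1). So $y$ descends, and it lies in the image of $f_k$ by Proposition \ref{Prop:Closed}.

This image is closed, so it contains $\xi$ by Lemma \ref{Lem:Jacobson}. As $f_k$ is radicial, $t_C$ has a unique preimage in $\sS(C)$. That preimage extends to $C^+$ by Lemma \ref{Lem:Proper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Since $Z$ is a subsheaf of $\sT^{\lozenge/}$, the map $\sS^{\lozenge/}\to Z$ is quasicompact and quasiseparated by Lemma \ref{Lem:Proper}. Such a map of v-sheaves is an isomorphism if it is bijective on all geometric points $(C,C^+)$, see \cite[Lemma 12.5]{Scholze}. This bijectivity is the content of Propositions \ref{Prop:Zero} and \ref{Prop:CharP}.
\end{proof}

\subsection{Finite level}
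For the rest of the paper, $\f/\Q$ is tamely ramified and unramified at $p$. In particular $\cH$ is parahoric. We quote one more local fact. The map $\cH_1\to\cH$ induces an isomorphism of adjoint groups and matches the facets of the two group schemes, so pushout along it is an isomorphism on the formal neighborhoods $\M$, see \cite[Proposition 4.2.1, Theorem 5.1.2]{PRLocal}.

\begin{proof}[Proof of Theorem \ref{ThmB}]
\textbf{Step 1: The levels.} For each prime $\ell\neq p$, put $\cO_\ell=\cO_{\f}\otimes\mathbb{Z}_\ell$ and choose a smooth affine model $\cG_\ell$ of $\g$ over $\mathbb{Z}_\ell$. For almost all $\ell$, take it to come from one reductive model over a localization of $\mathbb{Z}$.

The principal congruence subgroups of $\cG_\ell(\cO_\ell)$ have successive quotients $\Lie\cG_\ell\otimes\cO_\ell/\ell$. These are free $\mathbb{F}_\ell[\Gamma]$-modules, by Noether's theorem on normal bases in tame extensions. By successive approximation, these subgroups have trivial $H^1(\Gamma,-)$. If $\cG_\ell$ is reductive and $\ell$ is unramified in $\f$, then $H^1(\Gamma,\cG_\ell(\cO_\ell))$ is trivial by Galois descent and Lang's theorem. The same argument applies to $\cH(\zp)$. Products of these groups give a cofinal family of neat $\Gamma$-stable $K^p$ with $H^1(\Gamma,K)=1$. Fix one of them.

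\textbf{Step 2: The map $f_K$ is proper and radicial.} Properness follows from Lemma \ref{Lem:Proper}. Take two points of the source, valued in an algebraically closed field, with the same image. They lift to points $x,x'$ of $\sS$ with $f(x')=f(x)u$ for a unique $u\in K^p\cap\h_1(\af^p)$. By uniqueness, $u$ is fixed by $\Gamma$. Hence $f(x')=f(xu)$, and $x'=xu$ by Propositions \ref{Prop:Generic} and \ref{Prop:Closed}.

\textbf{Step 3: Complex points lie in the image.} Let $w\in\mathsf{Y}_1\times\h_1(\af)$ represent a fixed point, and write $\gamma(w)=q_\gamma^{-1}wu_\gamma$ with $(q_\gamma,u_\gamma)\in\h_1(\Q)\times K_1$. This group acts freely, because $K_1$ is neat and $\hyo$ is of Hodge type. So $(u_\gamma)$ is a cocycle, and $u_\gamma=u\gamma(u)^{-1}$ for some $u\in K$. Then $\gamma(wu)=q_\gamma^{-1}wu$. Lemma \ref{Lem:Hasse} gives $q\in\h(\Q)$ with $q^{-1}wu\in\mathsf{X}\times\g(\af)$, and thus $q_\gamma=q\gamma(q)^{-1}$.

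The image of $q$ in the torus $\mathsf{D}=\h/\h_1$ equals that of $u$, so it is neat. It is also fixed by $\Gamma$, since $q_\gamma\in\h_1(\Q)$. But $\mathsf{D}^\Gamma$ is finite, as its Lie algebra is $(\Lie\h)^\Gamma/(\Lie\h_1)^\Gamma=0$. So this image is trivial. Hence $q\in\h_1(\Q)$ and $u\in K_1$, and the class of $w$ lies in the image of $f_K$.

\textbf{Step 4: Fixed $k$-points lift.} Let $y$ be a $k$-point of the target. Over $W(k)$, the group $\cH$ is a product of copies of $\cG$ which $\Gamma$ permutes simply transitively, and its admissible locus is the corresponding product. So $Q_y\times^{\cH_1}\cH$ has a fixed section $e$, and $b=b_e$ is $\cG$-admissible.

By (A3) and the fact quoted above, $\cQ\times^{\cH_1}\cH$ has a $b$-framing over the formal neighborhood of $y$ in $\sS_{K_1}\hyo$ which is given by $e$ at $y$ and identifies this neighborhood with $\M_{\cH,b}$. The identification is $\Gamma$-equivariant by (S2). The pushout of a point of $\M_{\cG,b}$ as in (S3) is therefore a fixed lift of $y$ to characteristic zero.

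The image of $f_K$ is closed. It contains the generic fiber by Step 3, and so it contains every closed point of the special fiber by Step 4. Thus $f_K$ is proper, radicial and surjective, and hence a universal homeomorphism.
\end{proof}

\end{document}
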